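\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZN}{\mathbb Z_{N}}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}

\title[Progressions, convolutions, and the Wiener norm]{Progressions, convolutions, and the Wiener norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a real function on $\mathbb Z/N\mathbb Z$, $N$ prime, with mean $1$ and with Fourier coefficients of $\ell^{1}$ norm at most $M$. We determine how long an arithmetic progression the support of $g$ must contain: the answer is $\exp\bigl(\Theta(\sqrt{(\log N)/M})\bigr)$, uniformly for $100\leq M\leq \log N/(\log\log N)^{2}$. This settles the analytic form of Bourgain's problem on progressions in sumsets, where the exponent of $\log N$ was known to lie between $1/2$ (Green) and $2/3$ (Ruzsa). For sumsets themselves we do not close that gap. We do remove the logarithmic loss from the bound of Croot, \L aba, and Sisask for summands of equal density, and we sharpen the lower order factor in Ruzsa's bound.
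\end{abstract}

\maketitle

\section{Motivation}

For subsets $A,B$ of an abelian group, the \emph{sumset} $A+B$ is $\{a+b:a\in A,b\in B\}$. The following problem goes back to Bourgain \cite{Bourgain}.

\begin{question}\label{qSumsets}
If $A,B\subseteq\{1,\dots,N\}$ have densities $\alpha$ and $\beta$, how long an arithmetic progression must $A+B$ contain?
\end{question}

For fixed densities, Bourgain found progressions of length $\exp(c(\log N)^{1/3})$, and Green \cite{Green} raised the exponent to $1/2$. Ruzsa \cite{Ruzsa} constructed sets of density close to $1/2$ showing that the exponent cannot exceed $2/3$. Later work \cite{SandersStructures,CLS} gave new proofs of Green's theorem and a better dependence on the densities, with the same exponent. See \cite{JaberKumar} for a recent account of this circle of problems.

Green's argument uses only one fact about $A+B$: it is the support of a function with mean $1$ whose Fourier coefficients have $\ell^{1}$ norm $O((\alpha\beta)^{-1/2})$. The same is true of the short proof of his theorem in \cite{CLS}. These arguments therefore address the following analytic form of Question \ref{qSumsets}.

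\begin{question}\label{qAnalytic}
If $g:\mathbb Z/N\mathbb Z\to\mathbb R$ has mean $1$ and $\sum_{\xi}|\hat g(\xi)|\leq M$, how long a progression must $\{x:g(x)\neq 0\}$ contain?
\end{question}

\begin{question}\label{qPositive}
For fixed $M$, can the exponent $1/2$ be improved if $g$ is also assumed to be nonnegative?
\end{question}

We have not seen these two questions posed explicitly. To our knowledge, the best bounds available for them were those of Green and Ruzsa. Theorem \ref{thmMain} answers Question \ref{qAnalytic}, up to a constant factor in the logarithm of the length, and it improves both earlier bounds. Corollary \ref{corPositive} answers Question \ref{qPositive} in the negative.

We do not determine the exponent in Question \ref{qSumsets}. Corollary \ref{corPositive} shows that an improvement of Green's exponent has to use some property of sumsets besides the mean, the sign, and the Fourier $\ell^{1}$ norm of the representation function. Corollary \ref{corSumsets} and Theorem \ref{thmSets} give smaller improvements on the two sides of Question \ref{qSumsets}.

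\section{Progressions and the Wiener norm}\label{secResults}

Throughout, $N$ is a prime and $\ZN=\mathbb Z/N\mathbb Z$. We write $\E f$ for the average of $f$ over $\ZN$, and $\bE$ for expectation with respect to a random construction. We put $e(t)=\exp(2\pi i t)$, and $\|t\|$ is the distance from $t$ to the nearest integer. Logarithms are natural unless a base is shown.

\subsection{Definitions} Let $f,g:\ZN\to\mathbb R$.

\begin{enumerate}
\item[$\bullet$] The \emph{Fourier coefficients} of $f$ are $\hat f(\xi)=\E_{x}f(x)e(-\xi x/N)$, and its \emph{Wiener norm} is $\|f\|_{A}=\sum_{\xi\in\ZN}|\hat f(\xi)|$.

\smallskip

\item[$\bullet$] The \emph{convolution} of $f$ and $g$ is $f*g(x)=\E_{y}f(y)g(x-y)$.

\smallskip

\item[$\bullet$] A \emph{progression of length} $L\leq N$ is a set $\{x,x+d,\dots,x+(L-1)d\}\subseteq\ZN$ with $d\neq 0$.

\smallskip

\item[$\bullet$] For $M\geq 1$, $\mathcal L(N,M)$ is the largest $L$ such that every $g:\ZN\to\mathbb R$ with $\E g=1$ and $\|g\|_{A}\leq M$ is nonzero at all points of some progression of length $L$.
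\end{enumerate}

We have $\|f\|_{\infty}\leq\|f\|_{A}$ and $\|fg\|_{A}\leq\|f\|_{A}\|g\|_{A}$, and a substitution $x\mapsto\xi x+b$ does not increase the Wiener norm. Parseval's identity gives $\|f*g\|_{A}\leq\|f\|_{2}\|g\|_{2}$, where $\|f\|_{2}^{2}=\E f^{2}$. Conversely, every function has a factorization $f*g$ for which equality holds. So Question \ref{qAnalytic} is Question \ref{qSumsets} with indicator functions replaced by arbitrary real functions of the same mean and $L^{2}$ norm.

\subsection{Results} The arguments of \cite{Green} and \cite{Ruzsa} give
\[
\exp\Bigl(\frac{c\sqrt{\log N}}{M}-\log\log N\Bigr)\leq\mathcal L(N,M)\leq\exp\bigl((\log N)^{2/3+\varepsilon}\bigr),
\]
the second inequality holding for fixed $M>2$ and $\varepsilon>0$ when $N$ is large. Our main theorem shows that Green's bound has the correct dependence on $N$, but not on $M$.

\begin{theorem}\label{thmMain}
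For every sufficiently large prime $N$ and every $M$ with $100\leq M\leq\log N/(\log\log N)^{2}$,
\[
\exp\Bigl(\frac{1}{100}\sqrt{\frac{\log N}{M}}\Bigr)\leq\mathcal L(N,M)\leq\exp\Bigl(5000\sqrt{\frac{\log N}{M}}\Bigr).
\]
\end{theorem}

We have not tried to optimize the constants. For bounded $M$, the examples can be taken to be nonnegative.

\begin{corollary}\label{corPositive}
For every sufficiently large prime $N$ there is a function $g:\ZN\to[0,\infty)$ with $\E g=1$ and $\|g\|_{A}\leq 10^{4}$ which has a zero in every progression of length at least $\exp(500\sqrt{\log N})$.
\end{corollary}

\subsection{Sumsets} Croot, \L aba, and Sisask obtained the following dependence on the densities in Question \ref{qSumsets}.

\begin{theorem}[\cite{CLS}]\label{thmCLS}
There is a $c>0$ such that if $A,B\subseteq\{1,\dots,n\}$ have densities $\alpha$ and $\beta$, then $A+B$ contains an arithmetic progression of length at least
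\[
\exp\Bigl(c\Bigl(\frac{\alpha\log n}{\log^{3}(2/\beta)}\Bigr)^{1/2}-\log(\beta^{-1}\log n)\Bigr).
\]
\end{theorem}

Our lower bound removes the factor $\log^{3}(2/\beta)$ when $\alpha=\beta$. When $\beta$ is much smaller than $\alpha$, Theorem \ref{thmCLS} is the stronger result.

\begin{corollary}\label{corSumsets}
Let $n$ be sufficiently large, and let $A,B\subseteq\{1,\dots,n\}$ have densities $\alpha,\beta$ with $\sqrt{\alpha\beta}\geq 8(\log\log n)^{2}/\log n$. Then there is an arithmetic progression of length at least
\[
\exp\bigl(\tfrac{1}{300}(\alpha\beta)^{1/4}\sqrt{\log n}\bigr),
\]
each term of which has at least $\alpha\beta n/16$ representations as $a+b$ with $a\in A$, $b\in B$.
\end{corollary}

The progression in Corollary \ref{corSumsets} consists of popular sums. Part (a) of the next theorem shows that the exponent $1/2$ is optimal for popular sums. Part (b) replaces the factor $(\log N)^{\varepsilon}$ in Ruzsa's theorem by $(\log\log N)^{1/3}$. Both parts use Ruzsa's sets, with a different analysis.

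\begin{theorem}\label{thmSets}
Let $0<\varepsilon<1/2$. There is a constant $C=C(\varepsilon)$ such that for all sufficiently large primes $N$, each of the following holds for some $A\subseteq\ZN$ with $|A|\geq(\frac12-\varepsilon)N$.
\begin{enumerate}
\item[(a)] Every progression of length at least $\exp(C\sqrt{\log N})$ contains a point $x$ with $1_{A}*1_{A}(x)<\varepsilon$.
\item[(b)] $A+A$ contains no progression of length at least
\[
\exp\bigl(C(\log N)^{2/3}(\log\log N)^{1/3}\bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{Outline of the article} Section \ref{secMain} derives Theorem \ref{thmMain} from two propositions, and Section \ref{secCorollaries} derives the corollaries. In Section \ref{secNiveau} we compare our methods with earlier ones and prove Theorem \ref{thmSets}. The lower bound, Proposition \ref{propLower}, is proved in Section \ref{secRiesz}. The construction behind the upper bound, Proposition \ref{propZeros}, occupies Sections \ref{secApprox} and \ref{secExact}. It uses an estimate for the Wiener norm which is proved in Section \ref{secVariation}.

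\section{Zeros in prescribed sets, Proof of Theorem \ref{thmMain}}\label{secMain}

For the rest of the article we abbreviate
\[
\ell=\log N,\qquad \Delta=\sqrt{\ell/M}.
\]
The hypothesis $M\leq\ell/(\log\ell)^{2}$ says exactly that $\Delta\geq\log\ell$. When we require $N$ to be sufficiently large, the threshold never depends on $M$.

\begin{proposition}\label{propLower}
Let $N$ be sufficiently large and $1\leq M\leq\ell/(\log\ell)^{2}$. If $g:\ZN\to\mathbb R$ has $\E g=1$ and $\|g\|_{A}\leq M$, then $g>1/2$ at every point of some progression of length at least $\exp(\Delta/100)$.
\end{proposition}

The matching construction uses no property of progressions except their number.

\begin{proposition}\label{propZeros}
Let $N$ be sufficiently large and $100\leq M\leq\ell/(\log\ell)^{2}$. Let $\mathcal P$ be a family of at most $N^{2}$ subsets of $\ZN$, each having at least $\exp(5000\Delta)$ elements. Then there is a function $g:\ZN\to\mathbb R$ with $\E g=1$ and $\|g\|_{A}\leq M$ which has a zero in every $P\in\mathcal P$.
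\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The lower bound follows from Proposition \ref{propLower}. For the upper bound, let $L=\lceil\exp(5000\Delta)\rceil$, which is less than $N$ when $N$ is large. There are fewer than $N^{2}$ progressions of length $L$. Applying Proposition \ref{propZeros} to this family gives $\mathcal L(N,M)\leq L-1$.
\end{proof}

\section{Proofs of Corollaries}\label{secCorollaries}

\begin{proof}[Proof of Corollary \ref{corPositive}]
Apply Proposition \ref{propZeros} with $M=100$ to the progressions of length $\lceil\exp(500\sqrt{\ell})\rceil$, and call the resulting function $f$. Then $\E f^{2}\geq(\E f)^{2}=1$ and $\|f^{2}\|_{A}\leq 10^{4}$, so $g=f^{2}/\E f^{2}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corSumsets}]
Choose a prime $N$ with $4n<N\leq 8n$, regard $A$ and $B$ as subsets of $\ZN$, and let
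\[
g=\frac{N^{2}}{|A||B|}\,1_{A}*1_{B},\qquad M=\frac{8}{\sqrt{\alpha\beta}}.
\]
Then $\E g=1$ and $\|g\|_{A}\leq N/\sqrt{|A||B|}\leq M$. The hypothesis on $\alpha\beta$ gives $M\leq\log n/(\log\log n)^{2}\leq\ell/(\log\ell)^{2}$, and we have $\Delta\geq\frac13(\alpha\beta)^{1/4}\sqrt{\log n}$. Proposition \ref{propLower} provides a progression in $\ZN$ of the stated length on which $g>1/2$. Each of its terms has more than $|A||B|/(2N)\geq\alpha\beta n/16$ representations.

The terms are represented by distinct integers $x_{j}\in[2,2n]$, and their representations are valid in $\mathbb Z$. The numbers $x_{j+1}-2x_{j}+x_{j-1}$ are multiples of $N$ of absolute value less than $4n$, so they vanish. Hence the $x_{j}$ form a progression of integers.
\end{proof}

\section{Earlier methods and niveau sets}\label{secNiveau}

\subsection{Lower bounds} To find a progression of length $L$, the Fourier analytic argument of \cite{CLS} samples characters with probabilities proportional to $|\hat g(\xi)|$ and approximates $g$ by their average. This takes on the order of $M^{2}\log L$ samples. We use the same sampling distribution, but we form a Riesz product from the samples. The product need not approximate anything. It only has to give little weight to $\{g\leq 1/2\}$, and $O(M\log L)$ samples are enough for that.

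The closest precedent we know for the linear dependence on $M$ is Sanders's theorem \cite{SandersHalf} that $A+A$ contains a subspace of dimension $\Omega(\alpha n)$ when $A\subseteq\mathbb F_{2}^{n}$ has density $\alpha$. Multiplying by one factor of a Riesz product plays the role of passing to a hyperplane. Riesz products and exponential weights are used for related purposes by Lee \cite{Lee} and by Hosseini, Kelley, and Lovett \cite{HKL}.

\subsection{Upper bounds} Ruzsa's examples are \emph{niveau sets}: sets on which a sum of $r$ cosines is large. A point $x$ is forced out of $A+A$ when all but about $\sqrt r$ of the corresponding phases of $x$ are close to $1/2$. If one only wants $x$ to be an unpopular sum, a small constant proportion of exceptional phases can be allowed. The analogous observation for differences underlies Wolf's examples \cite{Wolf}. The gap between $\sqrt r$ and $r$ accounts for the gap between the exponents $2/3$ and $1/2$.

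Proposition \ref{propZeros} must tolerate the larger number of exceptions and still produce exact zeros. We use cosines with slowly decreasing amplitudes, so that later terms can repair the errors made by exceptional ones. The analysis uses an exponential potential, in the manner of Spencer's balancing games \cite{Spencer}. We then round the sum to a fine lattice and add small random step functions. An argument of Zygmund shows that these last two operations cost almost nothing in the Wiener norm.

\subsection{Popular sums and Ruzsa's bound} The next lemma introduces, in its simplest form, the way we use pairwise independence. If $(\xi,b)$ is uniform in $\ZN^{2}$, then the residues $\xi x+b$, $x\in\ZN$, are uniform and pairwise independent, because $N$ is prime.

\begin{lemma}\label{lemBox}
Let $r\in\mathbb N$, $1/N\leq\rho\leq 1/4$, and $(2/\rho)^{4r}\leq L\leq N$. Choose $(\xi_{i},b_{i})\in\ZN^{2}$, $1\leq i\leq r$, uniformly and independently. With probability at least $1-1/N$, every progression of length $L$ contains a point $x$ such that
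\[
\Bigl\|\frac{\xi_{i}x+b_{i}}{N}-\frac12\Bigr\|\leq\rho
\]
for all but at most $6\ell/\log L$ indices $i$.
\end{lemma}

\begin{proof}
The set $I=\{y\in\ZN:\|y/N-1/2\|\leq\rho\}$ has at least $\rho N$ elements. Fix a progression $P_{0}$ of length $L$. Given $P_{i-1}$, let $P_{i}=\{x\in P_{i-1}:\xi_{i}x+b_{i}\in I\}$ if this set has at least $\frac{\rho}{2}|P_{i-1}|$ elements. Otherwise call $i$ exceptional and let $P_{i}=P_{i-1}$. In all cases $|P_{i}|\geq(\rho/2)^{i}L$, and a point of $P_{r}$ satisfies the required inequality for every $i$ that is not exceptional.

By pairwise independence and Chebyshev's inequality, the probability that $i$ is exceptional, given the earlier choices, is at most $4/(\rho|P_{i-1}|)\leq 2L^{-3/4}$. Let $k=\lceil 6\ell/\log L\rceil$. Since $2r\leq L^{1/4}$, the probability of $k$ or more exceptional indices is at most $(2rL^{-3/4})^{k}\leq L^{-k/2}\leq N^{-3}$. Now sum over the choices of $P_{0}$.
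\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSets}]
We use the parameters
\begin{align*}
r&=\lceil(\ell/\varepsilon^{3})^{1/2}\rceil, & \rho&=\varepsilon^{3/2}/4 &&\text{for (a)},\\
r&=\lceil(20\ell/(\varepsilon\log\ell))^{2/3}\rceil, & \rho&=\varepsilon/(7\sqrt r) &&\text{for (b)}.
\end{align*}
Let $L=\lceil(2/\rho)^{4r}\rceil$ and $k=6\ell/\log L$. Then $\log L$ is $O_{\varepsilon}(\ell^{1/2})$ in case (a) and $O_{\varepsilon}(\ell^{2/3}(\log\ell)^{1/3})$ in case (b), so it suffices to treat progressions of length $L$.

Choose $(\xi_{i},b_{i})$ as in Lemma \ref{lemBox}, define $c_{i}\in\ZN$ by $2c_{i}=b_{i}$, and let
\[
f(a)=\sum_{i=1}^{r}\cos\frac{2\pi(\xi_{i}a+c_{i})}{N},\qquad A=\{a\in\ZN:f(a)\geq\varepsilon\sqrt r\}.
\]
For fixed $a$ the summands are independent and bounded by $1$, with mean $0$ and variance $1/2$. By the central limit theorem, $a\in A$ with probability at least $\frac12-\varepsilon/\sqrt{\pi}-o(1)$. These events are pairwise independent as $a$ varies, so $|A|\geq(\frac12-\varepsilon)N$ with probability $1-o(1)$. Also with probability $1-o(1)$, the $2r$ residues $\pm\xi_{i}$ are distinct. Fix a choice having these two properties and satisfying the conclusion of Lemma \ref{lemBox}.

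Given a progression of length $L$, take the point $x$ provided by the lemma and put $z_{i}=1+e(-(\xi_{i}x+b_{i})/N)$. Then $|z_{i}|\leq 2$ for all $i$, and $|z_{i}|\leq 2\pi\rho$ for all but at most $k$ indices. For every $a\in\ZN$,
\begin{equation}\label{eqPair}
f(a)+f(x-a)=\operatorname{Re}\sum_{i=1}^{r}z_{i}\,e\Bigl(\frac{\xi_{i}a+c_{i}}{N}\Bigr).
\end{equation}
If $a$ and $x-a$ both lie in $A$, the left side is at least $2\varepsilon\sqrt r$.

In case (a), $\log L\geq 8r$, so $k\leq\ell/r\leq\varepsilon^{3}r$. The mean square of \eqref{eqPair} over $a$ is $\frac12\sum|z_{i}|^{2}\leq 2\pi^{2}\rho^{2}r+2k$. Markov's inequality gives
\[
1_{A}*1_{A}(x)\leq\frac{2\pi^{2}\rho^{2}r+2k}{4\varepsilon^{2}r}\leq\frac{\pi^{2}\varepsilon}{32}+\frac{\varepsilon}{2}<\varepsilon.
\]

In case (b), $\log L\geq 2r\log r\geq r\log\ell$ for large $N$, so $k\leq 6\ell/(r\log\ell)\leq\varepsilon\sqrt r/2$. The right side of \eqref{eqPair} is then at most $2\pi\rho r+2k<2\varepsilon\sqrt r$ for every $a$. Hence $x\notin A+A$.
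\end{proof}

\section{Random Riesz products}\label{secRiesz}

\begin{lemma}\label{lemRiesz}
Let $g:\ZN\to\mathbb R$ have $\E g=1$ and $\|g\|_{A}\leq M$, and let $S=\{x:g(x)\leq 1/2\}$. For every $k\in\mathbb N$ there is a function $\omega$, a product of at most $k$ factors of the form $1+\frac12\cos 2\pi(\xi x/N+\phi)$, such that
\[
\E(\omega 1_{S})\leq e^{-k/(6M)}\,\E\omega.
\]
\end{lemma}

\begin{proof}
Since $g$ is real, there are phases $\phi_{\xi}$ such that
\[
g(x)=\sum_{\xi\in\ZN}|\hat g(\xi)|\cos 2\pi(\xi x/N+\phi_{\xi}).
\]
Let $h$ be the random function which equals $\cos 2\pi(\xi x/N+\phi_{\xi})$ with probability $|\hat g(\xi)|/M$, and equals $0$ with the remaining probability. Then $\bE h(x)=g(x)/M$ for each $x$. Take independent copies $h_{1},\dots,h_{k}$ and let $\omega=\prod_{i=1}^{k}(1+h_{i}/2)$. By independence,
\[
\bE\,\omega(x)=\Bigl(1+\frac{g(x)}{2M}\Bigr)^{k},
\]
and the expression in parentheses is positive, as $|g|\leq M$. Jensen's inequality and the definition of $S$ give, respectively,
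\[
\bE\,\E\omega\geq\Bigl(1+\frac{1}{2M}\Bigr)^{k},\qquad \bE\,\E(\omega 1_{S})\leq\Bigl(1+\frac{1}{4M}\Bigr)^{k}.
\]
With $q=(4M+1)/(4M+2)$, the random variable $\E(\omega 1_{S})-q^{k}\E\omega$ therefore has expectation at most $0$, so it is at most $0$ for some outcome. Finally $q\leq e^{-1/(6M)}$, because $M\geq 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLower}]
Let
\[
L=\lceil\exp(\Delta/100)\rceil,\qquad k=\lfloor 6M\log(eL)\rfloor+1,\qquad Q=7kL.
\]
Since $\Delta\geq\log\ell\geq\log M$, for large $N$ we have $k\leq M\Delta/10$ and $\log Q\leq 2\Delta$. Thus $k\log Q\leq\ell/5$, and $Q^{k}<N$.

Take $S$ and $\omega$ from Lemma \ref{lemRiesz}. By Dirichlet's pigeonhole argument, there is a nonzero $d\in\ZN$ with $\|\xi d/N\|\leq 1/Q$ for each frequency $\xi$ appearing in a factor of $\omega$. The function $t\mapsto\log(1+\frac12\cos 2\pi t)$ has Lipschitz constant at most $2\pi$, so for all $x$ and all $0\leq j<L$,
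\[
\omega(x)\leq\exp(2\pi kL/Q)\,\omega(x+jd)\leq e\cdot\omega(x+jd).
\]
It follows that
\[
\E_{x}\,\omega(x)\sum_{j=0}^{L-1}1_{S}(x+jd)\leq eL\,\E(\omega 1_{S})\leq eL\cdot e^{-k/(6M)}\,\E\omega<\E\omega.
\]
Since $\omega$ is positive, the inner sum is less than $1$ for some $x$. The progression $x,x+d,\dots,x+(L-1)d$ then avoids $S$.
\end{proof}

\section{Approximate zeros}\label{secApprox}

In this section and the next, $N$, $M$, and $\mathcal P$ are as in Proposition \ref{propZeros}. Passing to subsets, we may assume that every $P\in\mathcal P$ has exactly $L=\lceil\exp(5000\Delta)\rceil$ elements. Note that $L\geq\ell^{5000}$. We fix
\[
K=\lceil\ell^{22}\rceil,\qquad\eta=1/K.
\]

\begin{lemma}\label{lemApprox}
There is a function
\begin{equation}\label{eqF}
F(x)=1+\sum_{i=1}^{T}w_{i}\cos\frac{2\pi(\xi_{i}x+b_{i})}{N},
\end{equation}
where $T\leq\ell^{4}$, $\xi_{i}\in\ZN\setminus\{0\}$, $b_{i}\in\ZN$, $0<w_{i}\leq 1$, and $\sum_{i}w_{i}\leq M/10$, such that every $P\in\mathcal P$ contains at least $\sqrt L-1$ points $x$ with $|F(x)|\leq\eta$.
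\end{lemma}

The amplitudes $w_{i}$ will decrease geometrically. After rescaling, the partial sums of $F(x)$ form a random walk which is pushed slowly away from the origin, and we must show that for many $x\in P$ the walk nevertheless ends in $[-1,1]$. The parameters of the walk are
\[
D=\log L,\quad s=\frac{M}{100},\quad\tau=\frac{1}{Ds},\quad\gamma=\frac{1}{Ds^{2}},\quad\lambda=\sqrt{1+\gamma/2},
\]
and its number of steps is $T=\lceil 8\gamma^{-1}\log(2K)\rceil$. For large $N$ we have $1\leq s\leq\ell$ and $5000\log\ell\leq D\leq\ell$. Consequently
\begin{equation}\label{eqParameters}
\ell^{-3}\leq\gamma\leq\tfrac14,\qquad\gamma T\leq 200\log\ell\leq\frac{D}{24},\qquad T\leq\ell^{4}.
\end{equation}
Moreover, $\log\lambda\geq\gamma/8$ and $D\geq 5000\Delta$, so
\begin{equation}\label{eqParameters2}
\lambda^{T}\geq 2K,\qquad sD^{2}\geq 250000\,\ell.
\end{equation}

We measure closeness to the origin with $\psi(v)=\exp(-Dv^{2})$. The next lemma says that one step of the walk costs very little on average, and costs at most a factor $e^{O(1/M)}$ in the worst case.

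\begin{lemma}\label{lemStep}
Let $|v|\leq 1$, let $X=\cos(2\pi y/N)$ with $y$ uniform in $\ZN$, and let $v'=\lambda(v+\tau X)$. Then
\begin{enumerate}
\item[(i)] $\psi(v')\geq e^{-5/s}\psi(v)$ for every value of $y$;
\item[(ii)] $\bE\,\psi(v')\geq e^{-2\gamma}\psi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the square,
\[
D(v')^{2}-Dv^{2}=\frac{v^{2}}{2s^{2}}+\frac{2\lambda^{2}v}{s}X+\lambda^{2}\gamma X^{2}.
\]
Since $\lambda^{2}\leq 9/8$ and $\gamma\leq 1/s$, the right side is at most $5/s$. This proves (i).

For (ii), note that $\bE X=\bE X^{3}=0$ and $\bE X^{2}=1/2$, as $N>3$. The inequality $e^{t}\geq 1+t+t^{2}/2+t^{3}/6$ holds for all real $t$, and $1+z\geq e^{z/2}$ for $0\leq z\leq 1$. Therefore
\[
\bE\exp\Bigl(-\frac{2\lambda^{2}v}{s}X\Bigr)\geq 1+\frac{\lambda^{4}v^{2}}{s^{2}}\geq 1+\frac{v^{2}}{s^{2}}\geq\exp\Bigl(\frac{v^{2}}{2s^{2}}\Bigr).
\]
This cancels the contribution of the first term in the expansion, and the third term is at most $2\gamma$.
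\end{proof}

\begin{proof}[Proof of Lemma \ref{lemApprox}]
Choose $(\xi_{i},b_{i})\in\ZN^{2}$, $1\leq i\leq T$, uniformly and independently. Define functions on $\ZN$ by
\[
v_{0}(x)=\frac12,\qquad v_{i}(x)=\lambda\Bigl(v_{i-1}(x)+\tau\cos\frac{2\pi(\xi_{i}x+b_{i})}{N}\Bigr),
\]
and let $F=2\lambda^{-T}v_{T}$. Then $F$ has the form \eqref{eqF} with $w_{i}=2\tau\lambda^{1-i}\leq 1$, and
\[
\sum_{i=1}^{T}w_{i}\leq\frac{2\tau\lambda(\lambda+1)}{\lambda^{2}-1}\leq\frac{8\lambda^{2}\tau}{\gamma}\leq 9s\leq\frac{M}{10}.
\]
By \eqref{eqParameters2}, $|F(x)|\leq\eta$ whenever $|v_{T}(x)|\leq 1$.

Fix $P\in\mathcal P$ and put
\[
\Phi_{i}=\sum_{x\in P}\psi(v_{i}(x)).
\]
Then $\Phi_{0}=Le^{-D/4}=L^{3/4}$. The points with $|v_{i}(x)|>1$ contribute at most $Le^{-D}=1$ to $\Phi_{i}$. Call step $i$ \emph{bad} for $P$ if $\Phi_{i-1}\geq\sqrt L$ and $\Phi_{i}<e^{-3\gamma}\Phi_{i-1}$. We will twice use the inequality $L^{-1/2}\leq\gamma/4$, which follows from \eqref{eqParameters}.

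\begin{claim}\label{claimRare}
Given the first $i-1$ pairs $(\xi_{j},b_{j})$, step $i$ is bad with probability at most $64\gamma^{-2}L^{-1/2}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimRare}]
We may assume $\Phi_{i-1}\geq\sqrt L$. Let $m$ be the conditional expectation of $\Phi_{i}$. Applying Lemma \ref{lemStep} (ii) to the points with $|v_{i-1}(x)|\leq 1$, we get
\[
m\geq e^{-2\gamma}(\Phi_{i-1}-1)\geq e^{-2\gamma}(1-\gamma/4)\Phi_{i-1}\geq\sqrt L/4.
\]
As $e^{-\gamma}\leq 1-\gamma/2\leq(1-\gamma/4)^{2}$, a bad step has $\Phi_{i}<(1-\gamma/4)m$. Conditionally, $\Phi_{i}$ is a sum of pairwise independent random variables with values in $[0,1]$, so its variance is at most $m$. By Chebyshev's inequality, the step is bad with probability at most $16/(\gamma^{2}m)\leq 64\gamma^{-2}L^{-1/2}$.
\end{proof}

\begin{claim}\label{claimSurvive}
If at most $sD/48$ steps are bad for $P$, then $\Phi_{T}\geq\sqrt L$.
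\end{claim}

\begin{proof}[Proof of Claim \ref{claimSurvive}]
Suppose inductively that $\Phi_{0},\dots,\Phi_{i-1}\geq\sqrt L$, and let $j\leq i$. If step $j$ is not bad, then $\Phi_{j}\geq e^{-3\gamma}\Phi_{j-1}$. If it is bad, Lemma \ref{lemStep} (i) gives
\[
\Phi_{j}\geq e^{-5/s}(\Phi_{j-1}-1)\geq e^{-5/s}(1-\gamma/4)\Phi_{j-1}\geq e^{-6/s}\Phi_{j-1}.
\]
Multiplying these inequalities and using \eqref{eqParameters},
\[
\Phi_{i}\geq L^{3/4}\exp\Bigl(-3\gamma T-\frac{6}{s}\cdot\frac{sD}{48}\Bigr)\geq L^{3/4}e^{-D/4}=\sqrt L.\qedhere
\]
\end{proof}

Let $k=\lfloor sD/48\rfloor+1$. By Claim \ref{claimRare}, \eqref{eqParameters}, and \eqref{eqParameters2}, the probability that at least $k$ steps are bad for $P$ is at most
\[
\bigl(64T\gamma^{-2}L^{-1/2}\bigr)^{k}\leq L^{-k/4}\leq\exp(-sD^{2}/192)\leq N^{-3}.
\]
The probability that some $\xi_{i}$ is $0$ is at most $T/N$. Since $|\mathcal P|\leq N^{2}$, there is an outcome in which no $\xi_{i}$ is $0$ and every $P\in\mathcal P$ has at most $sD/48$ bad steps. For this outcome Claim \ref{claimSurvive} gives $\Phi_{T}\geq\sqrt L$ for every $P$. As $\psi\leq 1$, at least $\sqrt L-1$ points of each $P$ satisfy $|v_{T}(x)|\leq 1$.
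\end{proof}

\section{Proof of Proposition \ref{propZeros}}\label{secExact}

We now perturb the function in Lemma \ref{lemApprox} so that its approximate zeros yield exact ones. Write $V(f)=\sum_{y\in\ZN}|f(y+1)-f(y)|$. The perturbations are controlled by Lemma \ref{lemVariation}, which states that
\begin{equation}\label{eqVariation}
\|f\|_{A}\leq\|f\|_{\infty}+\sqrt{\|f\|_{\infty}V(f)}\,\log_{2}N.
\end{equation}

\begin{proof}[Proof of Proposition \ref{propZeros}]
Fix $F$ as in Lemma \ref{lemApprox}, and let $t=\lceil\ell^{6}\rceil$ and $R=\lceil\ell^{9}\rceil$. For each $P\in\mathcal P$, fix a set $Y_{P}\subseteq P$ of $t$ points at which $|F|\leq\eta$. This is possible because $t\leq\sqrt L-1$.

\begin{claim}\label{claimRound}
There is a function $F_{1}:\ZN\to\eta\mathbb Z$ such that $\|F_{1}-F\|_{A}=O(\ell^{-6})$ and $|F_{1}|\leq\ell^{4}\eta$ on every $Y_{P}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimRound}]
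Let $\langle u\rangle=\eta\lfloor u/\eta+1/2\rfloor$, a nondecreasing function of $u$ with $|\langle u\rangle-u|\leq\eta/2$. Define
\[
f_{i}(y)=\langle w_{i}\cos(2\pi y/N)\rangle-w_{i}\cos(2\pi y/N)
\]
and $F_{1}(x)=F(x)+\sum_{i=1}^{T}f_{i}(\xi_{i}x+b_{i})$. Since $1=K\eta$, the function $F_{1}$ takes values in $\eta\mathbb Z$. On $Y_{P}$ we have $|F_{1}|\leq(1+T/2)\eta\leq\ell^{4}\eta$.

Each of the two terms defining $f_{i}$ is first nonincreasing and then nondecreasing as $y$ runs from $0$ to $N$. The variation of such a function is twice the difference between its maximum and its minimum. Thus $V(f_{i})\leq 8w_{i}+2\eta\leq 10$, and \eqref{eqVariation} gives $\|f_{i}\|_{A}=O(\ell\sqrt{\eta})=O(\ell^{-10})$. Summing over $i\leq T\leq\ell^{4}$ proves the claim.
\end{proof}

Divide $\ZN$ into $K$ intervals by setting $\kappa(y)=\lfloor Ky/N\rfloor$ for $y\in\{0,\dots,N-1\}$. We say that $\zeta\in\ZN$ \emph{separates} a set $Y$ if $x\mapsto\kappa(\zeta x)$ is injective on $Y$.

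\begin{claim}\label{claimSeparate}
There are $\zeta_{1},\dots,\zeta_{R}\in\ZN$ such that, for every $P\in\mathcal P$, at most $3\ell$ of the $\zeta_{j}$ fail to separate $Y_{P}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimSeparate}]
Choose the $\zeta_{j}$ uniformly and independently. If $x\neq x'$ and $\kappa(\zeta x)=\kappa(\zeta x')$, then $\|\zeta(x-x')/N\|<1/K$, which has probability at most $3/K$. So each $\zeta_{j}$ fails to separate $Y_{P}$ with probability at most $2t^{2}/K$. For large $N$ we have $2Rt^{2}/K\leq 1/e$. The probability of $\lceil 3\ell\rceil$ or more failures is therefore at most $(2Rt^{2}/K)^{\lceil 3\ell\rceil}\leq N^{-3}$. Summing over $P$ proves the claim.
\end{proof}

Fix such $\zeta_{j}$. For $1\leq j\leq R$ and $0\leq a<K$, let $u_{j}(a)$ be independent random variables equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Define
\[
F_{2}(x)=F_{1}(x)+\eta\sum_{j=1}^{R}u_{j}(\kappa(\zeta_{j}x)).
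\]

\begin{claim}\label{claimExact}
For some values of the $u_{j}(a)$, the function $F_{2}$ has a zero in every $Y_{P}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimExact}]
Fix $P$, let $J$ be the set of $j$ such that $\zeta_{j}$ separates $Y_{P}$, and write $n=|J|$. Thus $R-3\ell\leq n\leq R$. Condition on all $u_{j}(a)$ with $j\notin J$. For $x\in Y_{P}$, the equation $F_{2}(x)=0$ then takes the form
\begin{equation}\label{eqTarget}
\sum_{j\in J}u_{j}(\kappa(\zeta_{j}x))=m_{x},
\end{equation}
where $m_{x}$ is a fixed integer with $|m_{x}|\leq\ell^{4}+3\ell\leq\sqrt n$. By Stirling's formula, \eqref{eqTarget} has probability
\[
4^{-n}\binom{2n}{n+m_{x}}\geq\frac{c}{\sqrt n}\geq\frac{c}{\sqrt R}
\]
for an absolute constant $c>0$. By the definition of $J$, different points of $Y_{P}$ involve disjoint sets of variables in \eqref{eqTarget}, so these $t$ events are independent. The probability that none occurs is at most
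\[
\exp(-ct/\sqrt R)\leq\exp(-c\ell^{3/2}/2)\leq N^{-3}
\]
for large $N$. Summing over $P$ proves the claim.
\end{proof}

Fix the $u_{j}(a)$ as in Claim \ref{claimExact}. Each function $u_{j}\circ\kappa$ is bounded by $1$ and has variation at most $2K$, so $\|u_{j}\circ\kappa\|_{A}=O(\ell^{12})$ by \eqref{eqVariation}. Hence
\[
\|F_{2}-F_{1}\|_{A}=O(\eta R\ell^{12})=O(\ell^{-1}).
\]
Together with Claim \ref{claimRound}, this gives $\|F_{2}-F\|_{A}\leq 1/2$ for large $N$. We have $\E F=1$ because no $\xi_{i}$ is $0$, and so $\E F_{2}\geq 1/2$. The function $g=F_{2}/\E F_{2}$ has mean $1$, has a zero in every $P\in\mathcal P$, and satisfies
\[
\|g\|_{A}\leq 2\Bigl(1+\frac{M}{10}+\frac12\Bigr)\leq M.\qedhere
\]
\end{proof}

\section{Variation and the Wiener norm}\label{secVariation}

Zygmund proved that a H\"older continuous function of bounded variation has an absolutely convergent Fourier series; see \cite[Chapter VI, Section 3]{Zygmund}. The following lemma is his argument, carried out in $\ZN$.

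\begin{lemma}\label{lemVariation}
For every $f:\ZN\to\mathbb R$,
\[
\|f\|_{A}\leq\|f\|_{\infty}+\sqrt{\|f\|_{\infty}V(f)}\,\log_{2}N.
\]
\end{lemma}

\begin{proof}
Write $B=\|f\|_{\infty}$ and $V=V(f)$, and represent frequencies by integers $\xi$ with $|\xi|\leq N/2$. For $h\in\mathbb N$ we have $\sum_{y}|f(y+h)-f(y)|\leq hV$. Parseval's identity then gives
\[
\sum_{\xi}4\sin^{2}(\pi\xi h/N)\,|\hat f(\xi)|^{2}=\E_{y}|f(y+h)-f(y)|^{2}\leq\frac{2BhV}{N}.
\]
Let $\Lambda_{h}=\{\xi:1/4<h|\xi|/N\leq 1/2\}$. This set has at most $N/h$ elements, and $4\sin^{2}(\pi\xi h/N)\geq 2$ on it. By the Cauchy--Schwarz inequality,
\[
\sum_{\xi\in\Lambda_{h}}|\hat f(\xi)|\leq\Bigl(\frac{N}{h}\cdot\frac{BhV}{N}\Bigr)^{1/2}=\sqrt{BV}.
\]
Every nonzero frequency lies in $\Lambda_{h}$ for some power of two $h$ with $1\leq h\leq N/2$, and there are at most $\log_{2}N$ such $h$. Adding $|\hat f(0)|\leq B$ completes the proof.
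\end{proof}

\frenchspacing
\end{document}
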